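\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of the Cheng--Wei conjecture in $\RR^4$]
{A short proof of the Cheng--Wei conjecture\\ for self-shrinkers in $\RR^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu--Yang and Guan--Zhao recently showed that a complete self-shrinker in
$\RR^4$ whose second fundamental form has constant norm is a hyperplane, a
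round sphere or a round cylinder. We give a short, self-contained proof. The
algebraic inequality at the center of the problem is obtained from two
applications of the Cauchy--Schwarz inequality, with no case distinctions and
no computer calculation.
\end{abstract}
\maketitle

\section{Introduction}

A hypersurface $X:M^n\to\RR^{n+1}$ with unit normal $\xi$ and mean curvature
$H$ is a \emph{self-shrinker} if
\begin{equation}\label{eq:shrinker}
 H+\langle X,\xi\rangle=0 .
\end{equation}
Such hypersurfaces contract homothetically under the mean curvature flow, and
they describe its singularities \cite{Huisken,CM}. Let $A$ be the shape
operator, and put $S=|A|^2$ and $f_k=\tr A^k$. Hyperplanes through the origin
solve \eqref{eq:shrinker} with $S=0$, and the products
$\SSS^k(\sqrt k)\times\RR^{n-k}$, $1\le k\le n$, solve it with $S=1$. Gap
theorems for $S$ around these examples were found by Cao--Li \cite{CaoLi},
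Cheng--Peng \cite{CP}, Ding--Xin \cite{DX} and Cheng--Wei \cite{CW}. The
following conjecture of Cheng and Wei (see \cite{CWY}) is the analogue of
Chern's problem on minimal hypersurfaces in spheres.

\begin{conjecture}\label{conj}
The examples above are the only complete self-shrinkers in $\RR^{n+1}$ on which
$S$ is constant.
\end{conjecture}

The case $n=2$ is due to Ding--Xin \cite{DX} under polynomial volume growth and
to Cheng--Ogata \cite{CO} in general. For $n=3$, Cheng, Z.~Li and Wei settled
the cases in which $f_4$ \cite{CLWf4} or $f_3$ \cite{CLWf3} is constant as
well. For partial results in higher dimensions see \cite{CW,CWY,CLW}. The full
three-dimensional case was proved independently by Fu--Yang \cite{FY} and
Guan--Zhao \cite{GZ}. The purpose of this paper is to give a simpler proof of
their theorem.

\begin{theorem}\label{thm:main}
Let $X:M^3\to\RR^4$ be a complete connected immersed self-shrinker without
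boundary, and suppose that $S$ is constant. Then either $S=0$ and $X(M)$ is a
hyperplane through the origin, or $S=1$ and, up to an orthogonal transformation,
$X(M)=\SSS^k(\sqrt k)\times\RR^{3-k}$ with $k\in\{1,2,3\}$.
\end{theorem}

\begin{remark}
The immersion need not be proper or embedded, and nothing is assumed about
volume growth.
\end{remark}

The whole problem is to rule out $S>1$. The papers \cite{FY,GZ} reduce this to
algebra in the same way. They show that $|X|$ is bounded, pass to a limit at
which $|X|$ is maximal and $A$ is positive, and compare two Bochner identities
there, one ordinary and one weighted by $A$. We keep this reduction, which is
theirs, and include its proof.

The main work in both papers is to show that the two identities are
incompatible. Fu and Yang minimize exactly over the free components of
$\nabla^2A$, treat distinct and repeated principal curvatures separately, and
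check by computer the signs of $2715$ coefficients of eight polynomials. Guan
and Zhao use Cayley--Hamilton reductions and the trace-free decomposition of
quartic tensors to reach an explicit quadratic function of the Gram matrix of
$\nabla A$, which they then minimize at fixed trace.

Our contribution is a proof of this step that avoids such minimizations. We
combine the two identities with the weight $\sqrt S/2$, where \cite{FY,GZ} use
multiples of $H$. After completing a square, as in \cite{GZ}, we test
$\nabla^2A$ against the product of $A$ and $\sqrt S\,I-A$. The resulting bounds
involve $\nabla A$ only through two averages $\alpha$ and $\beta$, and the
contradiction comes down to the inequality
$\frac65(1-\alpha)^2>1-\frac32\alpha$. The argument is the same for all
multiplicities of the principal curvatures.

Section~\ref{sec:prelim} derives both Bochner identities from one commutation
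formula, and Section~\ref{sec:limit} constructs the limit.
Section~\ref{sec:algebra} contains the new argument.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Apart from
textbook material, we quote only Omori's maximum principle.

\section{Preliminaries}\label{sec:prelim}

From now on $X:M^3\to\RR^4$ is as in Theorem~\ref{thm:main}. Passing to a double
cover does not affect the hypotheses or the image, so we may take $\xi$ to be
globally defined. Our sign convention is $d\xi=-dX\circ A$. In an orthonormal
frame, $h_{ij}$ and $B_{ij}$ are the components of $A$ and $A^2$. Further indices
denote covariant derivatives, the last index being the last derivative. By the
Codazzi equation, $h_{ijk}$ is fully symmetric and $h_{ijkl}$ is symmetric in
$i,j,k$. Formulas containing the principal curvatures $\lambda_i$ are read at a
point, in a frame with $h_{ij}=\lambda_i\delta_{ij}$. There
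$B_{ijk}=(\lambda_i+\lambda_j)h_{ijk}$. A sum without subscripts runs over all
indices that occur in it.

By the Gauss equation, the Ricci identity for a one-form reads
\begin{equation}\label{eq:ricci1}
 \omega_{ikl}-\omega_{ilk}
 =\lambda_k\lambda_l(\omega_k\delta_{il}-\omega_l\delta_{ik}),
\end{equation}
and for a tensor there is one such term for each index. In particular,
\begin{align}
 h_{ijkl}-h_{ijlk}
 &=B_{jk}h_{il}-B_{il}h_{jk}+B_{ik}h_{jl}-B_{jl}h_{ik},\label{eq:ricci2}\\
 h_{ijrr}-h_{rrij}
 &=\lambda_i\lambda_r(\lambda_i-\lambda_r)\delta_{ij}.\label{eq:ricci3}
\end{align}

Let $u=|X|^2/2$, so that $\nabla u=X^\top$. From \eqref{eq:shrinker} we get
\begin{equation}\label{eq:position}
 u_{ij}=\delta_{ij}-Hh_{ij},\qquad H_i=\sum_jh_{ij}u_j,\qquad
 H_{ij}=\sum_lh_{ijl}u_l+h_{ij}-HB_{ij}.
\end{equation}
Summing \eqref{eq:ricci3} over $r$ now gives the Simons identity
\begin{equation}\label{eq:simons}
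 \sum_rh_{ijrr}=\sum_lh_{ijl}u_l+(1-S)h_{ij}.
\end{equation}
The first and second derivatives of $S$ vanish, that is,
\begin{equation}\label{eq:dS}
 \sum_i\lambda_ih_{iik}=0,\qquad
 \sum_i\lambda_ih_{iikl}=-\sum_{i,j}h_{ijk}h_{ijl}.
\end{equation}
Contracting \eqref{eq:simons} with $h_{ij}$ and using $\Delta S=0$, we find
\begin{equation}\label{eq:norm}
 \sum h_{ijk}^2=S(S-1).
\end{equation}
Finally, multiplying \eqref{eq:ricci3} by $\lambda_r$, summing over $r$ and using
\eqref{eq:dS} gives a weighted Simons identity, valid in every orthonormal frame:
\begin{equation}\label{eq:wsimons}
 \sum_{r,s}h_{rs}h_{ijrs}=-\sum_{r,s}h_{rsi}h_{rsj}+SB_{ij}-f_3h_{ij}.
\end{equation}

The first identity of the next lemma is well known \cite{DX,CW} and is modeled on
one of Peng--Terng \cite{PT}. The second appears in \cite{FY,GZ}.

\begin{lemma}\label{lem:bochner}
Put $\Lambda=\sum h_{ijm}h_{klm}h_{ijkl}$. At every point of $M$,
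\begin{align}
 \sum h_{ijkl}^2
 &=\sum(S-2+3\lambda_i^2-6\lambda_i\lambda_j)h_{ijk}^2,\label{eq:B1}\\
 \sum\lambda_lh_{ijkl}^2-3\Lambda
 &=\sum(f_3-3S\lambda_i+3\lambda_i^3-6\lambda_i^2\lambda_j)h_{ijk}^2.
 \label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
Write $D_i=\sum_j\lambda_j^2h_{ijj}$ and fix $r$. Put $l=r$ in
\eqref{eq:ricci2} and differentiate in the direction $e_r$. Next, apply the Ricci
identity to the tensor $h_{ijr}$. We contract both results with $h_{ijk}$. All
terms containing a trace $\sum_j\lambda_jh_{ijj}$ drop out by \eqref{eq:dS},
which leaves
\begin{align*}
 \sum_{i,j,k}h_{ijk}(h_{ijkrr}-h_{ijrkr})
 &=2\sum_{i,j,k}h_{ijk}\bigl(B_{jkr}h_{ir}+B_{jk}h_{irr}-B_{ir}h_{jkr}\bigr)\\
 &=\sum_{j,k}(4\lambda_r\lambda_j-2\lambda_r^2)h_{rjk}^2+2\sum_iD_ih_{irr},\\
 \sum_{i,j,k}h_{ijk}(h_{ijrkr}-h_{ijrrk})
 &=\sum_{i,j,k}\lambda_k\lambda_rh_{ijk}
   \bigl(2h_{kjr}\delta_{ir}+h_{ijk}-h_{ijr}\delta_{kr}\bigr)\\
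 &=\sum_{j,k}(2\lambda_r\lambda_j-\lambda_r^2)h_{rjk}^2
   +\lambda_r\sum_{i,j,k}\lambda_ih_{ijk}^2 .
\end{align*}
Two derivatives of \eqref{eq:norm} give
$\sum_{i,j,k}h_{ijk}h_{ijkrr}=-\sum_{i,j,k}h_{ijkr}^2$. Hence
\begin{equation}\label{eq:master}
 \sum_{i,j,k}\bigl(h_{ijkr}^2+h_{ijk}h_{ijrrk}\bigr)
 =\sum_{j,k}(3\lambda_r^2-6\lambda_r\lambda_j)h_{rjk}^2
  -\lambda_r\sum_{i,j,k}\lambda_ih_{ijk}^2-2\sum_iD_ih_{irr}.
\end{equation}

By \eqref{eq:norm} we have $\sum_{i,j,k}h_{ijk}h_{ijkl}=0$, so \eqref{eq:ricci2}
gives $\sum_{i,j,k}h_{ijk}h_{ijlk}=-2\lambda_lD_l$. Differentiating
\eqref{eq:simons} and using \eqref{eq:position}, we therefore get
\[
 \sum h_{ijk}h_{ijrrk}=\sum(2-S-H\lambda_i)h_{ijk}^2-2\sum D_iH_i .
\]
With this, the sum of \eqref{eq:master} over $r$ is \eqref{eq:B1}.

Now differentiate \eqref{eq:wsimons} in the direction $e_k$ and contract with
$h_{ijk}$. The derivative of $f_3$ drops out by \eqref{eq:dS}, and we obtain
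\[
 \Lambda+\sum\lambda_rh_{ijk}h_{ijrrk}
 =-2\Lambda+\sum(2S\lambda_i-f_3)h_{ijk}^2 .
\]
Multiply \eqref{eq:master} by $\lambda_r$ and sum over $r$. Its last term
disappears by \eqref{eq:dS}, and the result is \eqref{eq:B2}.
\end{proof}

\section{A limiting argument}\label{sec:limit}

In this section $S>1$, and the arguments are those of \cite{FY,GZ}. By
\eqref{eq:norm} and \eqref{eq:B1}, the components $h_{ij}$, $h_{ijk}$ and
$h_{ijkl}$ are uniformly bounded. By \eqref{eq:simons}, so is
$\sum_lh_{ijl}u_l$. Also $|X^\perp|=|H|\le\sqrt{3S}$.

\begin{proposition}\label{prop:bounded}
If $S>1$, then $\sup_M|X|<\infty$.
\end{proposition}

\begin{proof}
Otherwise there are points $p_m$ with $|X(p_m)|\ge m^2$. Since $M$ is complete
and $H$ is bounded, $H-d(p_m,\cdot)/m$ has a maximum point $q_m$. Comparing
$q_m$ with $p_m$ gives $d(p_m,q_m)\le2m\sqrt{3S}$, whence
$|X^\top(q_m)|\to\infty$. Comparing it with an arbitrary point $q$ gives
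$H(q)-H(q_m)\le d(q,q_m)/m$, whence $|\nabla H(q_m)|\le1/m$.

At $q_m$ take an orthonormal frame with $e_3=X^\top/|X^\top|$ and $h_{12}=0$.
The quantities $|X^\top|h_{i3}=H_i$ and $|X^\top|h_{ij3}=\sum_lh_{ijl}u_l$ are
bounded, so $h_{i3}\to0$ and $h_{ij3}\to0$. Along a subsequence, $(h_{ij})$
converges to a matrix $\operatorname{diag}(\lambda_1,\lambda_2,0)$, and $h_{ijk}$
converges to an array whose nonzero entries have all indices in $\{1,2\}$. Since
$\nabla H\to0$ and $\nabla S=0$, the limit satisfies
\[
 h_{11k}+h_{22k}=0,\qquad \lambda_1h_{11k}+\lambda_2h_{22k}=0\qquad(k=1,2).
\]
It is nonzero by \eqref{eq:norm}. This forces $\lambda_1=\lambda_2$, and so
$\lambda_1^2=S/2$. But then the right side of \eqref{eq:B1} tends to
$(S-2-\frac32S)S(S-1)<0$, while the left side is nonnegative.
\end{proof}

We use Omori's theorem \cite[Theorem A$'$]{Omori} in the following form.
\emph{If $v$ is a smooth function bounded above on a complete connected
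Riemannian manifold $(M,g)$ with sectional curvature bounded below, then there
are points $q_m$ with $|\nabla v(q_m)|\le1/m$ and $\nabla^2v(q_m)\le g/m$.}

\begin{proposition}\label{prop:limit}
If $S>1$, then for one of the two choices of $\xi$ there is a sequence of points
and principal frames along which $\lambda_i$, $h_{ijk}$ and $h_{ijkl}$ converge.
The limits, denoted by the same letters, satisfy \eqref{eq:ricci3},
\eqref{eq:dS}, \eqref{eq:norm}, \eqref{eq:B1}, \eqref{eq:B2} and
\begin{equation}\label{eq:limit}
 \lambda_k>0,\qquad H\lambda_k\ge1,\qquad \sum_ih_{iik}=0\qquad(k=1,2,3).
\end{equation}
\end{proposition}

\begin{proof}
The sectional curvature is at least $-S$, and $u$ is bounded by
Proposition~\ref{prop:bounded}. Apply Omori's theorem to $u$, choose principal
frames at the points $q_m$, and pass to a subsequence along which the components
converge. The five identities are polynomial in these components, so they
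persist in the limit. By \eqref{eq:position}, at $q_m$ we have
$H\lambda_k\ge1-1/m$ and $|\sum_ih_{iik}|=|\lambda_ku_k|\le\sqrt S/m$. Thus the
limit satisfies $H\lambda_k\ge1$ and $\sum_ih_{iik}=0$. In particular all
$\lambda_k$ have the sign of $H$, which we make positive by the choice of $\xi$.
\end{proof}

\section{An algebraic inequality}\label{sec:algebra}

We rescale the limit of Proposition~\ref{prop:limit} by setting
\begin{equation}\label{eq:scale}
 \rho=\frac1S,\qquad \mu_i=\frac{\lambda_i}{\sqrt S},\qquad
 T_{ijk}=\frac{h_{ijk}}{\sqrt{S(S-1)}},\qquad
 U_{ijkl}=\frac{h_{ijkl}}{\sqrt S\,(S-1)} .
\end{equation}
Then $T$ is fully symmetric and $U$ is symmetric in its first three indices.
With $\sigma=\mu_1+\mu_2+\mu_3$, the relations \eqref{eq:ricci3},
\eqref{eq:dS}, \eqref{eq:norm} and \eqref{eq:limit} give
\begin{gather}
 \mu_i>0,\qquad \sum_i\mu_i^2=1,\qquad 0<\rho<1,\qquad \rho\le\sigma\mu_i,
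 \label{eq:mu}\\
 \sum T_{ijk}^2=1,\qquad \sum_iT_{iik}=\sum_i\mu_iT_{iik}=0,\label{eq:T}\\
 \sum_i\mu_iU_{iill}=-\sum_{j,k}T_{ljk}^2,\qquad
 (1-\rho)(U_{iill}-U_{llii})=\mu_i\mu_l(\mu_i-\mu_l).\label{eq:U}
\end{gather}
The numbers $T_{ijk}^2$ are probability weights, invariant under permutations of
$i,j,k$. For a function $\phi(x,y,z)$ we write
\[
 \EE[\phi]=\sum\phi(\mu_i,\mu_j,\mu_k)\,T_{ijk}^2 .
\]
Define
\begin{align*}
 E&=\sum\bigl(\mu_l+\tfrac12\bigr)U_{ijkl}^2-3\sum T_{ijm}T_{klm}U_{ijkl},\\
 J&=(1-\rho)E+\rho-\tfrac12-\sum_i\mu_i^3
    +\EE\bigl[3x-\tfrac32x^2-3x^3+3xy+6x^2y\bigr].
\end{align*}
Adding $\sqrt S/2$ times \eqref{eq:B1} to \eqref{eq:B2} and dividing by
$S^{5/2}(S-1)$, we see that
\begin{equation}\label{eq:J0}
 J=0\quad\text{for the data \eqref{eq:scale}.}
\end{equation}

\begin{proposition}\label{prop:positive}
Let $T$ be fully symmetric, let $U$ be symmetric in its first three indices, and
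assume \eqref{eq:mu}--\eqref{eq:U}. Then $J\ge(1-\rho)/32>0$.
\end{proposition}

\begin{proof}
Note that $0<\mu_i<1$. Put
\[
 \alpha=\EE[x],\qquad \beta=\EE[xy],\qquad
 \kappa=\tfrac12+\tfrac32\alpha-6\beta,
\]
so that $0\le\beta\le\alpha\le1$. The first two steps bound $E$ from below, and
the third treats the other terms of $J$.

\medskip
\noindent\textbf{Step 1. Completing the square.}
Consider the fully symmetric tensor
\[
 \Psi_{ijkl}=\sum_m(T_{ijm}T_{klm}+T_{ikm}T_{jlm}+T_{ilm}T_{jkm}).
\]
Its norm was computed in \cite[Lemma 4.1]{GZ}; here is a direct derivation. Let
$T_m$ be the trace-free symmetric matrix $(T_{ijm})_{i,j}$, and let
$Q=\sum_mT_m^2$. Then $Q_{mn}=\tr(T_mT_n)$ and $\tr Q=1$. Expanding the square,
\[
 |\Psi|^2=3|Q|^2+6\sum_{m,n}\tr(T_mT_nT_mT_n).
\]
Every trace-free symmetric $3\times3$ matrix $Y$ satisfies
$\tr Y^4=\frac12(\tr Y^2)^2$. Take $Y=T_m+tT_n$, compare the coefficients of
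$t^2$, and sum over $m,n$. This gives
\[
 4|Q|^2+2\sum_{m,n}\tr(T_mT_nT_mT_n)=1+2|Q|^2 .
\]
Hence $|\Psi|^2=3-3|Q|^2\le2$, because $|Q|^2\ge\frac13(\tr Q)^2$. By the symmetry
of $U$, the last term of $E$ equals $-\langle\Psi,U\rangle$. Therefore
\begin{equation}\label{eq:square}
 E\ge\sum\mu_lU_{ijkl}^2+\tfrac12|\Psi-U|^2-1 .
\end{equation}

\medskip
\noindent\textbf{Step 2. Two Cauchy--Schwarz inequalities.}
If $W$ is symmetric in its first three indices, then
$\sum_{i,j,k}W_{ijkl}^2\ge W_{llll}^2+3\sum_{i\ne l}W_{iill}^2$ for each $l$. So
for positive numbers $w_l$ and real numbers $c_{il}$,
\begin{equation}\label{eq:CS}
 \Bigl(\sum_{i,l}w_lc_{il}W_{iill}\Bigr)^2
 \le\frac13\Bigl(\sum_{i,l}w_lc_{il}^2+2\sum_lw_lc_{ll}^2\Bigr)
 \sum w_lW_{ijkl}^2 .
\end{equation}
We build the coefficients from $p_i=1-\mu_i\in(0,1)$. With $\delta=\sigma-1$,
\[
 \sum_i\mu_ip_i=\delta,\qquad \sum_ip_i^2=2(1-\delta),\qquad 0<\delta<1 .
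\]
By \eqref{eq:T} and \eqref{eq:U},
\begin{equation}\label{eq:pair1}
 \sum_{i,l}\mu_ip_l\Psi_{iill}=2\,\EE[x(1-y)]=2(\alpha-\beta),\qquad
 \sum_{i,l}\mu_ip_lU_{iill}=-(1-\alpha).
\end{equation}
The commutation relation in \eqref{eq:U} has a favorable sign:
\[
 (1-\rho)\sum_{i,l}p_i\mu_l(U_{iill}-U_{llii})
 =\sum_{i,l}(1-\mu_i)\mu_i\mu_l^2(\mu_i-\mu_l)
 =-\sum_{i<l}\mu_i\mu_l(\mu_i-\mu_l)^2\le0 .
\]
Consequently
\begin{equation}\label{eq:pair2}
 \sum_{i,l}p_i\mu_lU_{iill}\le-(1-\alpha)\le0 .
\end{equation}

First apply \eqref{eq:CS} with $W=U$, $w_l=\mu_l$ and $c_{il}=p_i$. The bracket on
the right is
\[
 \sigma\sum_ip_i^2+2\sum_l\mu_lp_l^2\le2(1-\delta^2)+2\delta\le\tfrac52 .
\]
In view of \eqref{eq:pair2},
\begin{equation}\label{eq:first}
 \sum\mu_lU_{ijkl}^2\ge\tfrac65(1-\alpha)^2
 =1-\tfrac32\alpha+\tfrac1{32}+\tfrac65\bigl(\alpha-\tfrac38\bigr)^2 .
\end{equation}

Next apply \eqref{eq:CS} with $W=\Psi-U$, $w_l=1$ and
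$c_{il}=\frac12(\mu_ip_l+p_i\mu_l)$. Since $\mu_lp_l\le\frac14$, the bracket is
now
\[
 \tfrac12\Bigl(\sum_ip_i^2+\delta^2\Bigr)+2\sum_l(\mu_lp_l)^2
 \le1-\delta+\tfrac12\delta^2+\tfrac12\delta\le1 .
\]
By \eqref{eq:pair1}, \eqref{eq:pair2} and the symmetry of $\Psi$, we have
$\sum c_{il}W_{iill}\ge2(\alpha-\beta)+(1-\alpha)\ge0$. Thus
\begin{equation}\label{eq:second}
 \tfrac12|\Psi-U|^2\ge\tfrac32(1+\alpha-2\beta)^2\ge\tfrac32+3\alpha-6\beta .
\end{equation}
Inserting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:square}, we get
\begin{equation}\label{eq:E}
 E\ge1+\kappa+\tfrac1{32}.
\end{equation}

\medskip
\noindent\textbf{Step 3. The remaining terms.}
The average in the definition of $J$ equals $\EE[G]+\frac12-\kappa$, where
\[
 G=\tfrac92x-\tfrac32x^2-3x^3-3xy+6x^2y
  =3x(1-x)\bigl(\tfrac32+x-y\bigr)+3x^2y .
\]
Let $a=\min_i\mu_i$. Then $\sigma\le a+\sqrt2$, and for $x,y\in[a,1]$ we have
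\[
 G\ge3a(1-x)\bigl(\tfrac12+x\bigr)+3ax^2
  =\tfrac32a(1+x)\ge a\sigma\ge\rho .
\]
Together with \eqref{eq:E} and $\sum_i\mu_i^3\le1$, this yields
\[
 J\ge(1-\rho)\bigl(1+\kappa+\tfrac1{32}\bigr)+2\rho-1-\kappa
  =\rho(1-\kappa)+\frac{1-\rho}{32}.
\]
Finally, $1-3\alpha+3\beta=\EE[(1-x)(1-y)(1-z)+xyz]\ge0$, so
$\kappa\le1-\frac92\beta\le1$. The proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

If $S>1$, the data \eqref{eq:scale} exist by Proposition~\ref{prop:limit}. They
satisfy $J=0$ by \eqref{eq:J0} and $J>0$ by Proposition~\ref{prop:positive},
which is absurd. Hence $S\le1$, and \eqref{eq:norm} shows that $S\in\{0,1\}$ and
$\nabla A=0$.

If $S=0$, then $\xi$ is constant and $\langle X,\xi\rangle=0$, so $X(M)$ lies in
the hyperplane $N=\xi^\perp$.

If $S=1$, then $H$ is constant, and \eqref{eq:position} reduces to $AX^\top=0$
and $A=HA^2$. Thus $H\ne0$ and every nonzero principal curvature equals $1/H$.
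If there are $k$ of them, then $1\le k\le3$ and $H^2=k$. The distribution
$\ker A$ is parallel and the second fundamental form vanishes on it, so
$V=dX(\ker A)$ is a fixed linear subspace of $\RR^4$ of dimension $3-k$. In the
decomposition $X=X^\top-H\xi$ we have $X^\top\in V$ and $\xi\perp V$. Hence
$X(M)$ lies in $N=\SSS^k(\sqrt k)\times V$, where the sphere is centered at the
origin of $V^\perp$.

In both cases $X:M\to N$ is a local isometry from a complete manifold to a
connected one. It is therefore a covering map, and $X(M)=N$. This proves
Theorem~\ref{thm:main}.\qed

\end{document}
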